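\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathrm{N}}
\newcommand{\df}{\mathbf{d}_f}
\newcommand{\dA}{\mathbf{d}_{\mathcal{A}}}

\title{Approximating Clearance-Weighted Distances\\ in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A standard way to keep a short path away from obstacles is to charge each of its points with the reciprocal of its clearance, that is, of its distance to the obstacles. For polygonal obstacles with $n$ vertices in the plane, Agarwal, Fox and Salzman showed how to find a $(1+\eps)$-approximate cheapest path in $O(n^2\eps^{-2}\log(n/\eps))$ time. They asked whether near-linear time is possible.

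We answer this question with a deterministic algorithm that runs in $O(n\eps^{-6}\log(n/\eps))$ time, independently of the coordinates. It works for every non-increasing function of the clearance that varies at most polynomially, including all negative powers. The algorithm adapts the sampling of the ambient space that Cohen et al.\ used for the nearest neighbor metric. Among polygonal obstacles such a sample is infinite. We show that it suffices to keep a part of linear size, together with a linear number of long straight segments.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Motion planning, sensor networks and geometric function theory all ask for paths that are short and also stay away from a given set. A Euclidean shortest path meets only the first requirement, because it grazes the obstacles. A path of largest clearance meets only the second, because it accepts any detour for a slightly wider passage. One can balance the two by making travel more expensive near the obstacles.

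Let $O\subset\R^2$ be a finite union of points and closed segments, any two of which meet at most in a common endpoint. The boundary of a family of disjoint polygons is an example. The \emph{free space} $F$ is a connected component of $\R^2\setminus O$, and the \emph{clearance} $\N(x)$ is the Euclidean distance from $x$ to $O$. Given a positive function $f$, the \emph{cost} of a rectifiable path $\gamma$ in $F$ is
\begin{equation}\label{eq:cost}
\ell_f(\gamma)=\int_\gamma f(\N(x))\,|dx|.
\end{equation}
The distance between $s,t\in F$ is
\begin{equation}\label{eq:dist}
\df(s,t)=\inf_\gamma \ell_f(\gamma),
\end{equation}
where $\gamma$ ranges over the paths from $s$ to $t$ in $F$.

The most studied choice is $f(r)=1/r$. The fastest approximation scheme we know of for it, due to Agarwal, Fox and Salzman~\cite{AFS18}, takes $O(n^2\eps^{-2}\log(n/\eps))$ time when $O$ has $n$ vertices. Its authors leave a near-linear running time as an open problem. Their algorithm places Steiner points on the edges of a refined Voronoi diagram. A path may cross $\Theta(n)$ of these edges, so each crossing is allowed only an $\eps/n$ share of the error, and each edge receives about $n/\eps$ points.

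In this paper, we reach near-linear time by sampling the free space instead of the Voronoi edges. The idea comes from Cohen, Fasy, Miller, Nayyeri, Sheehy and Velingker~\cite{CFM15}, who treat the increasing cost $f(r)=r$ for a finite set $O$. They break a path into steps proportional to $\N$, and move the midpoint of each step to a sample whose spacing is also proportional to $\N$. The error is then relative to each step, and the number of Voronoi edges crossed plays no role. Near the points of $O$, where the sample would be infinite, they use explicit paths.

Among polygonal obstacles this sample is too large in three places: along every obstacle edge, in every long narrow passage, and in the empty annulus around every isolated group of vertices. Our contribution is to deal with all three.

\subsection{Overview}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $O$ have $n$ vertices, let $s,t\in F$, let $f(r)=1/r$, and let $0<\eps\le 1$. A polygonal path from $s$ to $t$ of cost at most $(1+\eps)\df(s,t)$ can be computed in $O(n\eps^{-6}\log(n/\eps))$ time.
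\end{theorem}

The proof uses no formula for geodesics, so it applies to many other costs. Fix $\beta\ge0$, and call $f\colon(0,\infty)\to(0,\infty)$ \emph{admissible} if $f(r)$ is non-increasing and $r^\beta f(r)$ is non-decreasing. One example is $r^{-\beta}$. For $\beta=1$, further examples are $1+\lambda/r$ and $\max\{1,\lambda/r\}$ with $\lambda>0$.

\begin{theorem}\label{thm:graph}
Let $f$ be admissible, let $T\subset F$ be a finite set of terminals, and let $0<\eps\le1$. Let $n$ be the number of vertices of $O$ plus $|T|$. In $O(n\eps^{-6}\log(n/\eps))$ time one can build a weighted graph $\mathcal A$ with the following properties.
\begin{enumerate}
\item It has $O(n\eps^{-5})$ vertices, including $T$, and $O(n\eps^{-6})$ edges, each a segment in $F$.
\item For all $s,t\in T$, either the segment $st$ or every minimum-weight $(s,t)$-path of $\mathcal A$ is a path in $F$ of cost at most $(1+\eps)\df(s,t)$. A comparison of $|st|$ with $\N(s)$ tells which to use.
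\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} follows by taking $T=\{s,t\}$ and running Dijkstra's algorithm. We work on a real RAM with square roots, logarithms and the floor function. We assume that $f$ and its integral over an interval can be evaluated in constant time. Hidden constants depend only on $\beta$.

In Section~\ref{sec:structure}, we deform an arbitrary path, at a small extra cost, until it consists of prescribed straight segments and of pieces in a region that is cheap to sample. In Section~\ref{sec:scheme}, we sample that region and prove Theorem~\ref{thm:graph}.

\section{Related Work}
\label{sec:related}

Metrics of the form~\eqref{eq:cost} arose separately in several fields. We review the results closest to ours and the ideas that we borrow.

\paragraph{Function Theory.} For $f(r)=1/r$, the distance~\eqref{eq:dist} is the quasihyperbolic metric of Gehring and Palka~\cite{GP76}. On a half-plane it is the Poincar\'e metric. Bishop~\cite{Bis10} computes conformal maps of polygons in linear time with the help of the medial axis and a decomposition into thick and thin parts. Section~\ref{sec:structure} follows the same general principle: the thin parts may be arbitrarily long, but they are few and have a simple shape.

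\paragraph{Motion Planning.} \'O'D\'unlaing and Yap~\cite{OY85} find paths of high clearance by retracting the free space onto the Voronoi diagram. Our first deformation is a partial version of their retraction. Wein, van den Berg and Halperin~\cite{WBH08} proposed the costs $r^{-\beta}$ as a measure of path quality. For $\beta=1$ they gave an approximation algorithm whose running time depends on the total cost of the Voronoi edges, which is not bounded in terms of $n$. Agarwal, Fox and Salzman~\cite{AFS18} removed this dependence, and we use their refinement of the Voronoi diagram. For exponents other than $0$ and $1$, we know of no earlier approximation scheme whose running time is bounded in terms of $n$ and $\eps$ alone.

\paragraph{Computational Geometry.} The case $f=1$ is solved exactly in $O(n\log n)$ time by Hershberger and Suri~\cite{HS99}. Piecewise constant costs give the weighted region problem~\cite{MP91,AMS05,CJV15}. Approximating $f\circ\N$ by such a cost does not help here, because the number of regions would grow with the ratio between the largest and smallest relevant clearances. Hierarchical meshes~\cite{MPS11} avoid this ratio for point sets by skipping empty annuli, as we also do.

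\paragraph{Sensor Networks and Data Analysis.} When $O$ is a set of sensors, $\ell_f$ with $f(r)=r^{-\beta}$ is the closest-sensor exposure of a path~\cite{MKQP01}; see also~\cite{Dji10}. Theorem~\ref{thm:graph} includes this case. The increasing cost $f(r)=r$ on a point set gives the nearest neighbor metric of~\cite{CFM15}, which Chu, Miller and Sheehy~\cite{CMS20} later computed exactly between input points. Lemmas~\ref{lem:segment} and~\ref{lem:discretize} below are adaptations of arguments from~\cite{CFM15}.

\section{Preliminaries}
\label{sec:prelim}

This section fixes the parameters and recalls the structure of the Voronoi diagram.

\subsection{Metrics}

It suffices to obtain the ratio $1+O(\eps)$ for $\eps\le1/100$ and then rescale $\eps$. We set
\[
\kappa=\eps^{1/2},\qquad \delta=\eps^{3/2},\qquad R=\lceil1/\eps\rceil,\qquad K=2^R .
\]
Thus $\kappa\le1/10$ and $1/K\le\eps^4$. We write $B(x,r)$ for the closed disk of radius $r$ about $x$. We assume that $F$ is bounded; the remark at the end of Section~\ref{sec:structure} removes this assumption.

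The clearance is $1$-Lipschitz. An admissible $f$ is continuous and satisfies
\begin{equation}\label{eq:adm}
f(r')\le\lambda^\beta f(r)\qquad\text{whenever }\lambda\ge1\text{ and }r'\ge r/\lambda .
\end{equation}
Hence a relative change of $O(\eps)$ in the clearance causes a relative change of $O(\eps)$ in $f\circ \N$. We use this without further comment. By continuity, the infimum in~\eqref{eq:dist} may be taken over polygonal paths.

\begin{lemma}\label{lem:segment}
Let $x\in F$ and $|xy|=\eta\,\N(x)$, where $\eta\le1/2$. The segment $xy$ lies in $F$ and costs $(1\pm O(\eta))\,|xy|\,f(\N(x))$. Every path from $x$ to $y$ costs at least $(1+\eta)^{-\beta}|xy|\,f(\N(x))$.
\end{lemma}
\begin{proof}
On $B(x,|xy|)$ the clearance lies between $(1-\eta)\N(x)$ and $(1+\eta)\N(x)$. This disk contains the segment, and it contains an initial part of length $|xy|$ of every path from $x$ to $y$. Now apply~\eqref{eq:adm}.
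\end{proof}

\subsection{The Refined Voronoi Diagram}

The \emph{sites} are the vertices and the open segments of $O$. The \emph{medial axis} is the set of points of $F$ with more than one nearest point in $O$. It is part of the Voronoi diagram of the sites, which can be computed in $O(n\log n)$ time~\cite{Yap87}. It consists of $O(n)$ straight or parabolic \emph{arcs}, each equidistant from two sites. We split the arcs so that $\N$ is monotone along each of them. The endpoints of arcs are called \emph{nodes}.

Each arc gives two \emph{cells}, one for each of its sites. The cell is the part of $F$ swept by the segments that join the points of the arc to their nearest points on the closure of the site. The first and last of these segments are its \emph{spokes}, and their endpoints on the site are its \emph{feet}. By splitting at most $|T|$ more times, we arrange that every terminal lies on a spoke. We use the following standard properties.

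\begin{itemize}
\item[(V1)] The $O(n)$ cells are closed in $F$ and cover $F$. If a point other than a node lies in two cells, then it lies on an arc or a spoke that they share.
\item[(V2)] In a \emph{vertex cell} with site $p$, both feet equal $p$, and $\N(x)=|xp|$.
\item[(V3)] An \emph{edge cell}, whose site is a segment, has the form $\{(u,v):0\le u\le L,\ 0<v\le H(u)\}$ in suitable orthonormal coordinates. Here $\N(u,v)=v$, and $H$ is convex and nonnegative. Put $\mu(u)=\min\{u,L-u\}$.
\begin{itemize}
\item If the other site of the arc is a segment, then $H$ is affine, and the two cells are mirror images in the line through the arc.
\item If the other site is a vertex, then $H\ge\mu$. Indeed, $H(u)$ is the distance from $(u,H(u))$ to that vertex, whose abscissa lies outside $(0,L)$ because $H$ is monotone.
\end{itemize}
\end{itemize}

After $O(n\log n)$ preprocessing, point location~\cite{ST86} decides in $O(\log n)$ time whether $x\in F$. If so, it returns a cell containing $x$, and hence $\N(x)$.

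\section{Arbitrary Paths Versus Structured Paths}
\label{sec:structure}

In this section, we deform a path between two terminals in two steps. The first step moves it away from the obstacle edges and onto the axes of narrow passages. The second makes it radial inside long empty annuli. Lemma~\ref{lem:structure} states the outcome.

\subsection{Lifting a Path}

Suppose that an edge cell has $H(u)<\kappa\mu(u)$ for some $u$. By (V3), $H$ is affine. Since $H\ge0$ on $[0,L]$, its slope is less than $\kappa$ in absolute value. The values of $u$ with $H(u)<\kappa\mu(u)$ form an open interval, because $\mu$ is concave. We call the part of the arc above this interval a \emph{neck}. By symmetry, both cells of the arc define the same neck.

\begin{definition}
A \emph{corridor} is the closure of a neck whose endpoints lie in $F$ and whose length is at least the clearance of either endpoint. A point $x\in F$ is \emph{fat} if it lies in a cell that has a foot $p$ with $|xp|\le2\N(x)/\kappa$.
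\end{definition}

The next lemma shows that a path needs no other points.

\begin{lemma}\label{lem:lift}
For every polygonal path $\gamma$ between two terminals, there is a polygonal path between them of cost at most $(1+\eps)\ell_f(\gamma)$ that is a concatenation of corridors and of paths of fat points.
\end{lemma}
\begin{proof}
Let $\Phi$ be the identity on vertex cells. On an edge cell, let
\[
\Phi(u,v)=\bigl(u,\max\{v,m(u)\}\bigr),\qquad\text{where } m(u)=\min\{\kappa\mu(u),H(u)\}.
\]
This map fixes all arcs and spokes. It is therefore well defined and continuous on $F$, and it fixes the terminals. The function $m$ is piecewise linear and $\kappa$-Lipschitz, whether or not the cell has a neck. So $\Phi(\gamma)$ is polygonal, and $\Phi$ stretches each piece of $\gamma$ by a factor of at most $\sqrt{1+\kappa^2}\le1+\eps$. It never decreases the clearance. Hence $\ell_f(\Phi(\gamma))\le(1+\eps)\ell_f(\gamma)$.

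Every point of a vertex cell is fat. A point $(u,v)$ of an edge cell with $v\ge\kappa\mu(u)$ is also fat, since its distance to the nearer foot is at most
\begin{equation}\label{eq:foot}
v\sqrt{1+\kappa^{-2}}\le1.01\,v/\kappa .
\end{equation}
All other points of $\Phi(F)$ lie on necks.

The parts of the two cells that lie under a neck form a neighborhood of it, and $\Phi(F)$ meets this neighborhood only in the neck. Thus $\Phi(\gamma)$ enters and leaves a neck only at its endpoints. Delete every visit that enters and leaves at the same endpoint, and replace every other visit by a single traversal. This does not increase the cost.

Finally, suppose that a traversed neck is not a corridor, and let $g$ be its endpoint of larger clearance. Every point $x$ of the neck has $|xg|\le\N(g)$, and therefore $\N(x)\ge(1-\kappa)\N(g)$. The bound~\eqref{eq:foot} applies to $g$. So $x$ is within distance $(1+1.01/\kappa)\N(g)\le2\N(x)/\kappa$ of a foot of its cell, and $x$ is fat.
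\end{proof}

\subsection{Clearance Around One Cluster}

A fat point lies at a distance from some foot that is comparable to its clearance. This still allows arbitrarily many scales around each foot. We now identify the ranges of scales at which nothing changes.

Let $V$ be the set of \emph{marked points}: the vertices of $O$, the nodes, the feet, the endpoints of corridors, and the terminals. Then $|V|=O(n)$. For a nonempty proper subset $C$ of $V$, let $a=a(C)$ be the length of the diagonal of its axis-parallel bounding box. Let $b=b(C)$ be the distance from $C$ to $V\setminus C$.

\begin{definition}
The set $C$ is a \emph{cluster} if it contains a point of $O$ and $b\ge K^5a$. We fix a \emph{center} $c\in C\cap O$, and write points as $c+r\omega$ with $r>0$ and $|\omega|=1$.
\begin{enumerate}
\item The \emph{ring} of $C$ is the set where $Ka\le r\le b/K$.
\item The \emph{core} is the set where $K^2a<r<b/K^2$.
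\item The components of the rest of the ring are the \emph{collars}. There are two if $a>0$, and only the outer one if $a=0$.
\item A point of $F$ in the ring is \emph{attached} if it lies in a cell that has a foot in $C$.
\end{enumerate}
\end{definition}

All distances within a cluster are smaller than $b$. Thus every cluster occurs as a component when Kruskal's algorithm is run on $V$. It follows that there are $O(n)$ clusters, and that any two are nested or disjoint.

A ring contains no marked point. Moreover, the rings of different clusters are disjoint. If $C'\subsetneq C$, then $b(C')\le a(C)$, so the ring of $C'$ lies in $B(c,2a(C))$. If $C$ and $C'$ are disjoint, then their centers are at distance at least $\max\{b(C),b(C')\}$.

A ring may be crossed by segments that pass far from its center. The following lemma shows that they do not affect the attached points, from which the obstacles look like a cone.

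\begin{lemma}\label{lem:cone}
For every cluster $C$ there is a finite, possibly empty, set of rays from $c$ with the following properties. Let $r\nu(\omega)$ be the distance from $c+r\omega$ to the union of $\{c\}$ and these rays.
\begin{enumerate}
\item[(a)] Every attached point $x=c+r\omega$ satisfies $|\N(x)-r\nu(\omega)|\le a$. If also $\nu(\omega)\ge\kappa/10$, then
\begin{equation}\label{eq:cone}
(1-\eps)\,r\nu(\omega)\le\N(x)\le(1+\eps)\,r\nu(\omega).
\end{equation}
\item[(b)] Let $\sigma$ be a path in the ring that contains an attached point. If $\sigma$ lies in $F$, or if $\nu\ge\kappa/10$ along $\sigma$, then all points of $\sigma$ are attached.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Part (a).} Let $O_C$ be the union of $C\cap O$ and of all closed obstacle segments that contain a point of $C$. An attached point $x$ lies in a cell whose site is contained in $O_C$. Hence $\N(x)$ is the distance from $x$ to $O_C$.

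The set $O_C$ is a union of points of $C$ and of segments $yq$, where $y\in C$ and $q$ is a vertex of $O$. If $q\in C$, then $yq\subset B(c,a)$. Otherwise $|cq|\ge b$, and $yq$ is within Hausdorff distance $a$ of the segment $cq$. Take the rays from $c$ through these points $q\notin C$. Since $r<b$, the distance from $x$ to such a ray equals its distance to $cq$. This proves the first claim. The second follows because $a\le r/K\le\eps^4r$.

\textbf{Part (b).} We first show that \emph{every} cell containing an attached point $x=c+r\omega$ has a foot in $C$. The point $x$ is not a node, and $\N(x)\le r$ because $c\in O$. Every marked point within distance $3r$ of $c$ belongs to $C$, since $3r<b$. If $x$ lies in only one cell, there is nothing to prove. By (V1), three cases remain.
\begin{itemize}
\item The point $x$ lies on a spoke. The foot of this spoke is within distance $2r$ of $c$. It is therefore in $C$, and it is a foot of every cell containing $x$.
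\item The point $x$ lies on an arc, one of whose sites is a vertex $p$. Then $|pc|\le2r$, so $p\in C$. The end $z$ of the arc with smaller clearance has $|zp|=\N(z)\le r$. Each of the two cells has a foot at distance $\N(z)$ from $z$. This foot is within distance $2r+a\le3r$ of $c$, so it is in $C$.
\item The point $x$ lies on an arc between two segments. One of the two cells has a foot $p\in C$. Its mirror image $p'$ is a foot of the other cell, and $|xp'|=|xp|\le r+a$. Hence $|p'c|\le3r$ and $p'\in C$.
\end{itemize}
So the cells with a foot in $C$ and the cells without one cut the part of the ring in $F$ into two disjoint, relatively closed sets. This proves (b) when $\sigma$ lies in $F$.

Now suppose that $\nu\ge\kappa/10$ along $\sigma$. Follow $\sigma$ in either direction from an attached point. As long as it stays in $F$, its points are attached, and~\eqref{eq:cone} bounds their clearance away from zero. Since $\partial F\subset O$, the path never leaves $F$.
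\end{proof}

Next we describe the region that will be sampled.

\begin{definition}\label{def:covered}
A point $x\in F$ is \emph{covered} if there are marked points $p\in O$ and $q$ such that
\[
\N(x)\ge\kappa|xp|/10\qquad\text{and}\qquad K^{-4}\le|pq|/|xp|\le K^4 .
\]
\end{definition}

\begin{lemma}\label{lem:covered}
\begin{enumerate}
\item[(a)] A fat point is covered, unless it is an attached point in the core of a cluster.
\item[(b)] A point $x=c+r\omega$ of $F$ in a collar is covered if $\N(x)\ge\kappa r/10$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Part (a).} Let $x$ be fat but not covered. Let $p$ be a foot witnessing that $x$ is fat, and put $\rho=|xp|$. No marked point has its distance from $p$ in $[\rho/K^4,K^4\rho]$. Let $C=V\cap B(p,\rho/K^4)$.

Some marked point is at distance at least $\rho$ from $p$. In a vertex cell, take the end of the arc with larger clearance. An edge cell lies in the convex hull of its nodes and feet, so one of these will do. Hence $C\ne V$.

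We have $a(C)\le3\rho/K^4$ and $b(C)\ge K^4\rho/2$, so $C$ is a cluster. Its center satisfies $\rho/2\le|xc|\le2\rho$, so $x$ lies in the core. Finally, $x$ is attached because $p\in C$.

\textbf{Part (b).} Take $p=c$. For the inner collar, take $q\in C$ with $a/3\le|cq|\le a$. For the outer collar, take $q\in V\setminus C$ with $b\le|cq|\le2b$.
\end{proof}

\subsection{Straightening a Path}

It remains to handle the cores. Fix a set $D$ of $O(1/\delta)$ unit vectors such that every unit vector is within angle $\delta$ of one of them.

\begin{definition}
Let $C$ be a cluster with $a>0$, and let $\omega\in D$. Put $x=c+K^2a\,\omega$ and $y=c+(b/K^2)\,\omega$. The segment $xy$ is a \emph{radial link} if $x$ is attached and $\N(x)\ge\kappa|xc|/8$. A \emph{link} is a corridor or a radial link.
\end{definition}

There are $O(n/\delta)$ links. A radial link has $\nu(\omega)\ge\kappa/8-\eps^4\ge\kappa/10$. By Lemma~\ref{lem:cone}, it lies in $F$ and~\eqref{eq:cone} holds along it.

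The length of any link is at least half the clearance of either endpoint. For a corridor this holds by definition. A radial link has length at least $b/(2K^2)$ and clearance at most $b/K^2$. Lemma~\ref{lem:segment}, applied to an initial part of the link, now shows that a link $e$ with endpoint $x$ satisfies
\begin{equation}\label{eq:long}
\N(x)f(\N(x))=O(\ell_f(e)).
\end{equation}

\begin{lemma}\label{lem:structure}
For every polygonal path $\gamma$ between two terminals, there is a path between them of cost at most $(1+O(\eps))\ell_f(\gamma)$ that is a concatenation of finitely many links and paths of covered points.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:lift}, and consider one of the resulting maximal paths of fat points between consecutive corridors or ends. Its endpoints are marked, so they lie in no ring. Let $\sigma$ be a maximal subpath of it in the ring of a cluster $C$, and suppose that $\sigma$ contains an attached point of the core. There are finitely many such subpaths. They do not overlap, since the rings are disjoint. By Lemma~\ref{lem:covered}(a), all fat points outside them are covered. It therefore suffices to replace each $\sigma$ by a path of the required form with the same endpoints and cost at most $(1+O(\eps))\ell_f(\sigma)$.

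\paragraph{Choosing a direction.} By Lemma~\ref{lem:cone}(b), every point $x=c+r\omega$ of $\sigma$ is attached. It is also fat, and all marked points are at distance at least $r-a$ from it. Hence $\N(x)\ge\kappa(r-a)/2$, and Lemma~\ref{lem:cone}(a) gives $\nu(\omega)\ge\kappa/3$. So the directions of the points of $\sigma$ lie in one component $J$ of $\{\nu>0\}$.

If there are rays, then $\nu(\omega)=\sin(\min\{\theta,\pi/2\})$, where $\theta$ is the angle from $\omega$ to the nearest ray. In this case, let $\omega^*$ bisect $J$. If there are no rays, then $\nu=1$, and we choose $\omega^*$ arbitrarily. In both cases, every direction of $J$ can be rotated to $\omega^*$ through an angle of at most $\pi$ without decreasing $\nu$. Put $\nu^*=\nu(\omega^*)$.

Choose $\omega'\in D$ within angle $\delta=\eps\kappa$ of $\omega^*$. Since $\nu$ is $1$-Lipschitz and $\nu^*\ge\kappa/3$, we have $\nu\ge(1-3\eps)\nu^*$ between $\omega^*$ and $\omega'$.

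\paragraph{Choosing where to turn.} Before it first enters the core, $\sigma$ crosses a collar from one boundary circle to the other. Cut this collar into $R$ annuli, each with ratio two between its radii. This part of $\sigma$ contains $R$ non-overlapping subpaths, one in each annulus, that join the two circles of their annulus. The cheapest of them costs at most $\eps\,\ell_f(\sigma)$.

Let $x_1$ be a point of largest clearance on this cheapest subpath, and let $r_1=|x_1c|$. The subpath has length at least $r_1/2$, and $f$ is non-increasing. Therefore
\begin{equation}\label{eq:turn}
r_1f(\N(x_1))\le2\eps\,\ell_f(\sigma).
\end{equation}
In the same way, choose $x_2$ and $r_2$ on the part of $\sigma$ after its last exit from the core. The analogue of~\eqref{eq:turn} holds for $x_2$.

\paragraph{The new path.} Replace the part of $\sigma$ between $x_1$ and $x_2$ by three pieces:
\begin{enumerate}
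\item the circular arc about $c$ from $x_1$ to $c+r_1\omega'$, through the direction $\omega^*$;
\item the segment from $c+r_1\omega'$ to $c+r_2\omega'$;
\item the circular arc about $c$ from $c+r_2\omega'$ to $x_2$, through the direction $\omega^*$.
\end{enumerate}
Along these pieces $\nu\ge(1-3\eps)\kappa/3\ge\kappa/4$. By Lemma~\ref{lem:cone}, their points are attached and satisfy~\eqref{eq:cone}. In particular, they have $\N\ge\kappa r/8$.

The first arc has length at most $4r_1$ and clearance at least $(1-O(\eps))\N(x_1)$. By~\eqref{eq:turn}, it costs $O(\eps)\ell_f(\sigma)$. The same holds for the second arc.

At radius $r$, the segment has clearance at least $(1-O(\eps))r\nu^*$. The removed part of $\sigma$ passes through every radius between $r_1$ and $r_2$, and at radius $r$ its clearance is at most $(1+\eps)r\nu^*$. Hence the segment costs at most $1+O(\eps)$ times as much as the removed part.

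If $x_1$ and $x_2$ lie in the same collar, then the new path avoids the core. Otherwise, its part in the core is the interior of the radial link with direction $\omega'$. All its other points lie in the collars and have $\N\ge\kappa r/10$, so they are covered by Lemma~\ref{lem:covered}(b).
\end{proof}

\noindent\textbf{Remark (unbounded free space).} Choose $c\in O$ and $\rho>0$ such that $O\cup T\subset B(c,\eps\rho)$. At radii $r\ge\rho$ about $c$, the clearance lies between $(1-\eps)r$ and $(1+\eps)r$. Consider each maximal subpath at radii at least $\rho$ that leaves $B(c,K\rho)$. Apply the replacement above to it, with $\nu=1$ and with the annulus $\rho\le r\le K\rho$ as the collar. This confines any path between terminals to $B(c,K\rho)$, at a loss of a factor $1+O(\eps)$.

Now add to $O$ the boundary of a square of side $6K\rho$ centered at $c$. This does not change $\N$ on $B(c,K\rho)$, and it does not decrease any cost. So it suffices to treat bounded $F$.

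\section{A $(1+\eps)$-Approximation for the Clearance Metric}
\label{sec:scheme}

We now turn Lemma~\ref{lem:structure} into an algorithm. Section~\ref{sec:steiner} samples the covered points, and Section~\ref{sec:graph} defines the graph. Section~\ref{sec:discretize} bounds the error, and Section~\ref{sec:time} bounds the running time.

\subsection{Construction of Steiner Points}
\label{sec:steiner}

For each integer $i$, let
\[
S_i=\{\,y\in F\cap\delta2^i\Z^2:\ 2^{i-1}\le\N(y)\le2^{i+2}\,\}.
\]
For $z\in F$ with $2^i\le\N(z)<2^{i+1}$, let $\hat z$ be a nearest point of the lattice $\delta2^i\Z^2$. Then
\[
|z\hat z|\le\delta\,\N(z)\qquad\text{and}\qquad \hat z\in S_i .
\]
So $\bigcup_iS_i$ is a $\delta$-sample in the sense of~\cite{CFM15}. It is infinite, and we select a finite part of it.

We use the well-separated pair decomposition of Callahan and Kosaraju~\cite{CK95}. In $O(n\log n)$ time, it gives $O(n)$ ordered pairs $(p',q')$ of distinct marked points with the following property. For any distinct $p,q\in V$, some pair satisfies $|pp'|\le|pq|/4$ and $|qq'|\le|pq|/4$.

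Let $S$ be the union of the sets $S_i\cap B(p',2^{j+3})$, taken over all these pairs and all integers $i,j$ with
\[
K^{-5}\le2^j/|p'q'|\le K^5\qquad\text{and}\qquad\kappa2^{j-5}\le2^i\le2^{j+2}.
\]
Each pair gives $O(R)$ values of $j$. For each $j$, the number of lattice points in the disk, summed over $i$, is a geometric series with sum $O((\kappa\delta)^{-2})=O(\eps^{-4})$. Hence $|S|=O(n\eps^{-5})$.

The next lemma shows that $S$ contains all the sample points that we need.

\begin{lemma}\label{lem:sample}
If $x$ is covered and $|xz|\le2\eps\,\N(x)$, then $\hat z\in S$.
\end{lemma}
\begin{proof}
Let $p,q$ be as in Definition~\ref{def:covered}, and put $\rho=|xp|$. If $|pq|>\rho$, replace $q$ by a marked point that is closest to $p$ among those farther than $\rho$. This keeps $|pq|/\rho$ in $[K^{-4},K^4]$.

Take a pair $(p',q')$ for $p$ and $q$. We claim that $|pp'|\le\rho$. This is clear if $|pq|\le\rho$. Otherwise it follows from $|pp'|<|pq|$ and the choice of $q$.

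Let $2^j\le\rho<2^{j+1}$. Since $|pq|/2\le|p'q'|\le3|pq|/2$, the integer $j$ lies in the range for this pair. We have $\kappa\rho/10\le\N(x)\le\rho$, so the integer $i$ with $2^i\le\N(z)<2^{i+1}$ lies in the range for $j$. Finally, $|\hat zp'|\le3\rho<2^{j+3}$.
\end{proof}

\subsection{The Approximation Graph}
\label{sec:graph}

The graph combines short edges through the sample with the links.

\begin{definition}
The vertices of the undirected graph $\mathcal A$ are the points of $S$, the terminals, and the endpoints of links. There are three types of edges.
\begin{enumerate}
\item Each vertex $x$ is joined to every other point $y\in S$ with $|xy|\le4\eps\,\N(x)$. The weight is $|xy|\,f(\N(x))$.
\item Each corridor is an edge. Its weight is its cost, which is one integral of $f$ because $\N$ is affine along it.
\item Each radial link $xy$, with center $c$ and inner endpoint $x$, is an edge. Its weight is $\int_{|xc|}^{|yc|}f(\bar\nu r)\,dr$, where $\bar\nu=\N(x)/|xc|$.
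\end{enumerate}
We write $\dA$ for the shortest path distance in $\mathcal A$.
\end{definition}

Every edge is a segment in $F$ whose cost is within a factor $1+O(\eps)$ of its weight. This follows from Lemma~\ref{lem:segment} for the first type and from~\eqref{eq:cone} for the third. So a path of $\mathcal A$ with weight $w$ is a path in $F$ of cost at most $(1+O(\eps))w$.

\subsection{Discretizing a Path}
\label{sec:discretize}

For the converse, we break a path into steps and move the midpoint of each step to the sample, as in~\cite{CFM15}. Moving a midpoint changes the length only to second order. This is why the spacing $\delta=\eps^{3/2}$ suffices.

\begin{lemma}\label{lem:discretize}
Let $\sigma$ be a path of covered points between two vertices $x,y$ of $\mathcal A$.
\begin{enumerate}
\item[(a)] If $|xy|\ge\eps\,\N(x)$, then $\dA(x,y)\le(1+O(\eps))\ell_f(\sigma)$.
\item[(b)] Otherwise, $\dA(x,y)=O(\eps)\,\N(x)f(\N(x))$.
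\end{enumerate}
\end{lemma}
\begin{proof}
For (b), the point $\hat x$ belongs to $S$ by Lemma~\ref{lem:sample}. It is equal or adjacent to each of $x$ and $y$, and the edges involved have length at most $2\eps\,\N(x)$.

For (a), put $z_0=x$. While $|z_iy|>3\eps\,\N(z_i)$, let $z_{i+1}$ be the first point of $\sigma$ after $z_i$ at distance $\eps\,\N(z_i)$ from $z_i$. The process stops at some $z_k$, because $\sigma$ has finite length and its clearance is bounded away from zero. Put $z_{k+1}=y$ and $L_i=|z_iz_{i+1}|$.

If $k\ge1$, then $L_k>2\eps\,\N(z_{k-1})\ge\eps\,\N(z_k)$. If $k=0$, then $L_0\ge\eps\,\N(z_0)$ by assumption. So for all $i$,
\[
\eps\,\N(z_i)\le L_i\le3\eps\,\N(z_i).
\]
Lemma~\ref{lem:segment}, applied to each piece of $\sigma$, gives
\begin{equation}\label{eq:chords}
\sum_{i=0}^kL_i\,f(\N(z_i))\le(1+O(\eps))\,\ell_f(\sigma).
\end{equation}

Let $m_i$ be the midpoint of $z_iz_{i+1}$, and put $y_i=\hat m_i$. Lemma~\ref{lem:sample} gives $y_i\in S$. Also $|y_im_i|\le2\delta\,\N(z_i)\le2\kappa L_i$. By the Cauchy--Schwarz inequality and the parallelogram law,
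\begin{equation}\label{eq:pyth}
|z_iy_i|+|y_iz_{i+1}|\le\sqrt{L_i^2+4|y_im_i|^2}\le(1+8\eps)L_i .
\end{equation}

Each of the two terms on the left of~\eqref{eq:pyth} is at most $0.7L_i$, and $L_i=\eps\,\N(z_i)$ for $i<k$. Therefore consecutive points of the sequence $x,y_0,\dots,y_k,y$ are equal or joined by an edge of the first type. We have $|y_{i-1}y_i|\le|y_{i-1}z_i|+|z_iy_i|$, and the clearances of $z_{i-1},y_{i-1},z_i,y_i$ agree up to a factor $1+O(\eps)$. So the weight of this walk is at most
\[
(1+O(\eps))\sum_{i=0}^k\bigl(|z_iy_i|+|y_iz_{i+1}|\bigr)f(\N(z_i)).
\]
Inequalities~\eqref{eq:pyth} and~\eqref{eq:chords} complete the proof.
\end{proof}

Combining this with Section~\ref{sec:structure} gives the approximation guarantee.

\begin{lemma}\label{lem:approx}
If $s,t\in T$ and $|st|\ge\eps\,\N(s)$, then $\dA(s,t)\le(1+O(\eps))\df(s,t)$.
\end{lemma}
\begin{proof}
Take a polygonal $(s,t)$-path of cost at most $(1+\eps)\df(s,t)$, and let $\gamma$ be the path that Lemma~\ref{lem:structure} produces from it. If $\gamma$ contains no link, apply Lemma~\ref{lem:discretize}(a).

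Otherwise, keep the links and apply Lemma~\ref{lem:discretize} to each remaining piece. Each such piece shares an endpoint with a link $e$. If case (b) applies, then the two endpoints of the piece have the same clearance up to a factor $1+O(\eps)$. By~\eqref{eq:long}, the piece is then replaced at weight $O(\eps)\ell_f(e)$. Each traversal of a link is charged at most twice in this way. Hence the total weight is at most $(1+O(\eps))\ell_f(\gamma)$.
\end{proof}

\subsection{Running Time}
\label{sec:time}

The cells, the corridors and the set $V$ are found in $O(n\log n)$ time.

To find the clusters, compute a Euclidean minimum spanning tree of $V$ in $O(n\log n)$ time~\cite{SH75} and run Kruskal's algorithm on it. For each component, maintain its bounding box and, if it has one, a point in $O$. The value $b(C)$ is the length of the edge that merges $C$ with another component.

Each of the $O(n/\delta)$ candidates for a radial link is tested with one point location. By the proof of Lemma~\ref{lem:cone}(b), any cell containing the inner endpoint can be used to decide whether it is attached. A foot belongs to $C$ exactly when it lies in $B(c,a)$.

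The set $S$ is built with $O(n\eps^{-5})$ point locations, and is then sorted to remove duplicates. The points of $S$ within distance $4\eps\,\N(x)$ of a vertex $x$ come from $O(1)$ of the sets $S_i$. So there are $O((\eps/\delta)^2)=O(1/\eps)$ lattice points to consider, and each is looked up by binary search. Thus $\mathcal A$ has $O(n\eps^{-5})$ vertices and $O(n\eps^{-6})$ edges, and it is built in $O(n\eps^{-6}\log(n/\eps))$ time.

Finally, let $s,t\in T$. If $|st|<\eps\,\N(s)$, then the segment $st$ costs at most $(1+O(\eps))\df(s,t)$ by Lemma~\ref{lem:segment}. Otherwise, Lemma~\ref{lem:approx} and Section~\ref{sec:graph} give the same bound for every minimum-weight $(s,t)$-path of $\mathcal A$. Rescaling $\eps$ proves Theorem~\ref{thm:graph}, and hence Theorem~\ref{thm:main}.

\section{Discussion}
\label{sec:discussion}

For every fixed $\eps$, our algorithm runs in $O(n\log n)$ time. Its dependence on $\eps$ is worse than that of~\cite{AFS18}, so for $f(r)=1/r$ the earlier bound remains better when $\eps<n^{-1/4}$. Of the exponent six, four units come from the discretization, one from the depth $\kappa$ of the lift, and one from the width of the collars. The explicit geodesics that are available for $f(r)=1/r$ may allow savings in all three.

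We have not addressed the complexity of computing an optimal path exactly, nor polyhedral obstacles in $\R^3$. Our argument relies on the thin parts of a planar domain being one-dimensional, so that a segment can stand in for each of them. The gap between two nearly parallel faces in space is two-dimensional, and it needs a different treatment.

\end{document}
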